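\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Singularities of the $b$-family and the $\mu$-family]
{On the classification of singularities for the periodic $b$-family and
$\mu$-family of peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the structure of the finite-time singularities of
$m_t+um_x+\lambda u_xm=0$ on the unit circle, where $m=u-u_{xx}$ or
$m=\mu(u)-u_{xx}$, for every $\lambda>1$ and every smooth initial datum. All
singularities have one Lagrangian normal form, and the minimal slope is always
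asymptotic to $-2/((\lambda-1)(T-t))$. Whether the singularity is a breaking
wave depends on $\lambda$. For $\lambda\le3$ it always is. For $3<\lambda<5$ it
is for generic data, but not for all data. For $\lambda\ge5$ it never is: the
amplitude tends to infinity and the slope blows up along every characteristic.
At zeros of finite order of the initial momentum we obtain the self-similar
profile, together with either the sharp H\"older exponent or the growth rate of
the amplitude. In the latter case the limiting shape is a sum of shock-peakons.
The thresholds $3$ and $5$ are the same for every period.
\end{abstract}

\vskip 0.1cm
\noindent{\small 2020 {\it Mathematics Subject Classification.} 35B44, 35Q35, 35G25.}

\section{Introduction}

This paper studies the periodic initial-value problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&m_t+um_x+\lambda u_xm=0,\quad m=Au, && t>0,\ x\in\Sc=\R/L\mathbb{Z},\\
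&u(0,x)=u_0(x), && x\in\Sc,
\end{aligned}\right.
\end{equation}
where $\lambda>1$, the datum $u_0$ is smooth, and
$$
A=1-\partial_x^2\qquad\text{or}\qquad A=\mu-\partial_x^2,\quad
\mu(u)=\frac1L\int_\Sc u\,dx .
$$
The usual normalization is the unit circle, $L=1$.

The first operator gives the $b$-family \cite{DHH,HS}, with $b=\lambda$. It
contains the Camassa-Holm (CH) equation \cite{CH} at $\lambda=2$ and the
Degasperis-Procesi (DP) equation \cite{DP} at $\lambda=3$. The second operator
gives the $\mu$-family \cite{LMT}, whose corresponding members are the $\mu$CH
equation \cite{KLM} and the $\mu$DP equation. For $0<\lambda\le1$ the conserved
integral $\int|m|^{1/\lambda}dx$ controls the slope and no singularity forms.
This is why we take $\lambda>1$.

For the four integrable equations it is known which data blow up. The answer
depends only on the signs of the initial momentum $m_0=Au_0$. This is due to
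McKean \cite{Mc} for CH (see also \cite{LYY2}), to Preston \cite{Pr} for
$\mu$CH and $\mu$DP, and to Luo, Ye and Yin \cite{LYY1} for DP. In all four
cases a conservation law keeps $u$ bounded. The singularity is therefore a
\emph{breaking wave}: the slope becomes infinite while the amplitude stays
finite \cite{CE1}. The blow-up rate of the slope was found by Constantin and
Escher \cite{CE2} for CH, by Escher, Liu and Yin \cite{ELY1,ELY2} for DP, and
by Fu, Liu and Qu \cite{FLQ} for $\mu$CH and $\mu$DP. Generic singularities of
conservative CH solutions are described in \cite{LZ}.

Less is known for other values of $\lambda$, where these conservation laws are
not available. Sufficient conditions for blow-up are given in \cite{EY}, among
other places. Following the construction of $C^{3/5}$ cusps for CH in
\cite{KKY}, Kim, Kwon and Shim \cite{KKS} recently used a self-similar
bootstrap to construct breaking waves with sharp H\"older exponent
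$(5-\lambda)/(\lambda+3)$ for every $1<\lambda<5$. Such a construction does not
describe the singularity of an arbitrary solution, and it leaves out
$\lambda\ge5$.

Two explicitly solvable cases suggest that wave breaking is not the only
possibility. The amplitude of the non-smooth peakon-antipeakon solution
\cite{DHH,HS} is unbounded at the collision when $\lambda>3$. Also, for data of
mean zero the $\mu$-family is the generalized Proudman-Johnson equation. From
its solution formula, Sarria and Saxton \cite{SS1,SS2} found that the slope can
blow up everywhere. For nondegenerate data this happens when $\lambda\ge5$, and
in general the threshold depends on the degeneracy.

Our aim is to classify the singularities of \eqref{eq} with no assumption on
the data and no solution formula. On the unit circle we prove that each of them
has the same normal form ({\bf Theorem \ref{t:normal}}) and the same rate
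({\bf Theorem \ref{t:rate}}). We also give a necessary and sufficient condition
for the amplitude to stay bounded ({\bf Theorem \ref{t:dich}}). For both
operators and every period, the outcome is as follows
({\bf Theorem \ref{t:main}}).
\begin{itemize}
\item If $1<\lambda\le3$, every singularity is a breaking wave.
\item If $3<\lambda<5$, this is true for an open dense set of data and false
for some smooth data.
\item If $\lambda\ge5$, no singularity is a breaking wave.
\end{itemize}
In particular the range of $\lambda$ in \cite{KKS} is optimal. When the zeros
of $m_0$ have finite order we determine the shape of the singularity
({\bf Theorem \ref{t:profile}}). For generic data it is a cusp with the
exponent of \cite{KKS} if $\lambda<5$. If $\lambda\ge5$ it is a sum of
shock-peakons, whose height grows like $|\log(T-t)|$ for $\lambda=5$ and like
$(T-t)^{-(\lambda-5)/(2\lambda-2)}$ for $\lambda>5$.

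The proofs use the Jacobian $\rho$ of the flow and the clock
$W=\int_0^t\rho^{1-\lambda}ds$ carried by each particle. The starting point is
the transport of momentum, in the integrated form that Preston \cite{Pr}
interprets as conservation of angular momentum. The normal form is modelled on
the formula of \cite{SS1}. The main difficulty is that $u$ may be unbounded, so
the terms which separate \eqref{eq} from the solvable case are not obviously of
lower order. A second integration in time splits the momentum into an exact
derivative and a time average of the velocity. From this we deduce that
\begin{equation}\label{N}
\int_0^T\|u(t)\|_{L^\infty}\,dt<\infty
\end{equation}
whenever the life span $T$ is finite. This bound suffices for the whole
classification.

We prove \eqref{N} for all data when $A=\mu-\partial_x^2$, when $L\le2$, and
when $\lambda\le3$. In the remaining periodic case we prove it when the zeros
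of $m_0$ have finite odd order, which covers generic data. On the real line we
do not prove \eqref{N} in general. We do show that the classification holds
there whenever \eqref{N} does, that no wave breaks if $\lambda\ge5$, and that
the amplitude can blow up for every $\lambda>3$.

Section 2 contains the Lagrangian identities and the basic a priori estimate.
The normal form and the thresholds are established in Section 3, and the rates
and profiles in Section 4. Appendix A deals with long periods and the line.

\vskip 0.1cm
\noindent{\it Notation.} Throughout the paper,
$$
k=\frac{2}{\lambda-1}.
$$
Thus $\lambda=3$ corresponds to $k=1$, and $\lambda=5$ to $k=1/2$. When
$T<\infty$ we put $t_0=T/2$ and $\tau=T-t$. Constants $C$ may depend on the
solution but not on time. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. A star
denotes the limit of a function as $t\uparrow T$.

\section{Preliminaries}

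We first recall the local theory. We then derive two identities along the flow
and use them to estimate the velocity.

Write $A=B-\partial_x^2$, where $Bu=u$ or $Bu=\mu(u)$. Then $u=G*m$, where the
periodic function $G$ is given on $[0,L]$ by
$$
G(x)=\frac{\cosh(x-L/2)}{2\sinh(L/2)}\qquad\text{or}\qquad
G(x)=\frac{x(x-L)}{2L}+\frac{L}{12}+\frac1L ,
$$
respectively. In both cases
\begin{equation}\label{G}
G''=BG-\delta_0,\qquad \min BG>0,\qquad |G'|\le\frac12,\qquad
\Big|G-\frac1L\Big|\le\frac L{12}.
\end{equation}
The last bound follows from the Fourier series of $G$. The function $G$ is the
profile of a peakon, and $G'$ is the profile of a shock-peakon \cite{ELY2,LMT}.

\begin{prop}\label{p:local}{\rm(See \cite{EK,EY,LMT} and
\cite[Theorem 3.1]{FLQ}.)}
For $u_0\in C^\infty(\Sc)$, problem \eqref{eq} has a unique smooth solution on
a maximal interval $[0,T)$. If $T<\infty$, then $\|u(t)\|_{C^1}$ is unbounded
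on $[0,T)$.
\end{prop}

Since $\int u_xm\,dx=0$, the mean $\mu_0=\mu(u)=\mu(m)$ is conserved. Let
$q(t,\xi)$ be the flow, defined by $q_t=u(t,q)$ and $q(0,\xi)=\xi$, and let
$\rho=q_\xi>0$. Then
$$
\rho_t=\rho\,u_x(t,q),\qquad \int_\Sc\rho\,d\xi=L,\qquad
m(t,q)\rho^\lambda=m_0 .
$$
We introduce three functions of $(t,\xi)$:
$$
W=\int_0^t\rho^{-2/k}\,ds,\qquad V=\int_0^t\rho\,(Bu)(s,q)\,ds,\qquad
\Vb=\frac1W\int_0^tVW_s\,ds .
$$
Since $m\,dx=m_0W_t\,d\xi$, the velocity is
\begin{equation}\label{u}
u(t,x)=\int_\Sc G(x-q)\,m_0W_t\,d\xi .
\end{equation}

\begin{lemma}\label{l:id}
For $0<t<T$,
\begin{gather}
(\log\rho)_\xi=V-m_0W,\qquad k(\log W)_\xi=m_0W-2\Vb,\label{id}\\
\Vb(t)=\int_0^t\Big(1-\frac{W(s)}{W(t)}\Big)V_s\,ds,\qquad
\Vb_t=\frac{W_t}{W^2}\int_0^tWV_s\,ds .\label{Vbar}
\end{gather}
Moreover, with $N(t)=\int_0^t\|u(s)\|_{L^\infty}ds$,
\begin{equation}\label{var}
\int_0^t\!\int_\Sc|\Vb_s|\,d\xi\,ds\le\int_0^t\!\int_\Sc|V_s|\,d\xi\,ds\le LN(t).
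\end{equation}
\end{lemma}

\begin{proof}
From $u_{xx}=Bu-m$ we get
$(\log\rho)_{t\xi}=\rho\,u_{xx}(t,q)=V_t-m_0W_t$. This gives the first identity
in \eqref{id}. Consequently $kW_{t\xi}=-2(V-m_0W)W_t$, and integration in time
yields
\begin{equation}\label{Wxi}
kW_\xi=m_0W^2-2W\Vb .
\end{equation}
This is the second identity. Integration by parts gives the first formula in
\eqref{Vbar}, and differentiation gives the second. The first inequality in
\eqref{var} follows from Fubini's theorem, because
$W(s)\int_s^tW_rW^{-2}dr\le1$. The second holds because
$\int|V_s|\,d\xi=\|Bu(s)\|_{L^1}$.
\end{proof}

\begin{lemma}\label{l:clock}
For $0<t<T$,
$$
\int_0^t\!\int_\Sc\frac{\rho\,W_s}{1+W}\,d\xi\,ds\le L\Big(t+\frac2k\Big).
$$
\end{lemma}

\begin{proof}
Either $W_s\le1+W$, or $\rho=W_s^{-k/2}<(1+W)^{-k/2}$. The integrand is
therefore at most $\rho+W_s(1+W)^{-1-k/2}$. Integrate the first term in $\xi$
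and the second in $s$.
\end{proof}

\begin{lemma}\label{l:apriori}
Suppose that $A=\mu-\partial_x^2$, or that $A=1-\partial_x^2$ and $L\le2$. Then
$N(t)\le C(1+t)$ on $[0,T)$. In particular \eqref{N} holds if $T<\infty$.
\end{lemma}

\begin{proof}
Dividing \eqref{Wxi} by $1+W$, we obtain
\begin{equation}\label{split}
m_0W=\frac{m_0W}{1+W}+2X+k\big(\log(1+W)\big)_\xi ,
\end{equation}
where
$$
X=\frac{W\Vb}{1+W}=\int_0^t\Big(1-\frac{1+W(s)}{1+W(t)}\Big)V_s\,ds .
$$
The proof of \eqref{var} shows that $\int_0^t|X_s|\,ds\le\int_0^t|V_s|\,ds$.
Put $G_0=G-1/L$. By \eqref{u}, $u-\mu_0=\int G_0(x-q)m_0W_t\,d\xi$. We insert
the time derivative of \eqref{split} and integrate the last term by parts:
$$
u-\mu_0=\int_\Sc G_0(x-q)\Big(\frac{m_0W_t}{(1+W)^2}+2X_t\Big)d\xi
+k\int_\Sc G'(x-q)\frac{\rho\,W_t}{1+W}\,d\xi .
$$
Take the supremum in $x$ and integrate in time. By \eqref{G} and
Lemma \ref{l:clock},
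$$
N(t)\le|\mu_0|t+\frac L{12}\|m_0\|_{L^1}
+\frac L6\int_0^t\|Bu\|_{L^1}\,ds+L\Big(\frac{kt}2+1\Big).
$$
If $B=\mu$, the third term on the right equals $L^2|\mu_0|t/6$. If $B=1$, it is
at most $L^2N(t)/6\le\frac23N(t)$ and is absorbed by the left side.
\end{proof}

\section{Blow-up solutions}

In this section and the next, the hypothesis \eqref{N} is automatic on the unit
circle, by Lemma \ref{l:apriori}. The blow-up scenario is expressed through
$$
h=\frac1W,\qquad g=-h_t>0 .
$$

\begin{theorem}\label{t:normal}
Let $T<\infty$ and let \eqref{N} hold. Then $h$ extends to a $C^1$ function on
$(0,T]\times\Sc$ with $g>0$, and $\Vb$ extends continuously. Moreover,
\begin{equation}\label{normal}
\rho=g^{-k/2}h^k,\qquad h(t,\xi)=h_*(\xi)+\big(g_*(\xi)+o(1)\big)(T-t),
\end{equation}
uniformly in $\xi$ as $t\uparrow T$. The set $Z=\{\xi:h_*(\xi)=0\}$ is neither
empty nor the whole circle. If $\xi_0\in Z$, then $m_0(\xi_0)=0$ and
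\begin{equation}\label{hstar}
h_*(\xi)=-\frac1k\int_{\xi_0}^\xi m_0(\zeta)
\exp\Big(\frac2k\int_\zeta^\xi\Vb_*\Big)d\zeta .
\end{equation}
\end{theorem}

\begin{proof}
We have $g=\rho^{-2/k}h^2$, which is the first formula in \eqref{normal}. By
\eqref{id},
\begin{equation}\label{hg}
kh_\xi=-m_0+2\Vb h,\qquad k(\log g)_\xi=4\Vb-2V .
\end{equation}
By \eqref{N} and \eqref{var}, both $V$ and $\Vb$ converge in $L^1(\Sc)$ as
$t\uparrow T$. The function $h$ is positive and decreasing in $t$, so it
converges pointwise and is bounded for $t\ge t_0$. The first equation in
\eqref{hg} now shows that $h_\xi$ converges in $L^1$. Hence $h\to h_*$
uniformly, and $kh_*'=-m_0+2\Vb_*h_*$. If $h_*\equiv0$, then $m_0\equiv0$,
contrary to $T<\infty$. So $Z\ne\Sc$.

By the second equation in \eqref{hg}, the ratio $g(t,\xi)/g(t,0)$ converges
uniformly to a positive continuous function. We also have
$$
L=\int_\Sc\rho\,d\xi
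=g(t,0)^{-k/2}\int_\Sc\Big(\frac{g(t,\xi)}{g(t,0)}\Big)^{-k/2}h^k\,d\xi ,
$$
and the last integral has a positive limit because $h_*\not\equiv0$. Thus
$g\to g_*>0$ uniformly. Integrating $h_t=-g$ over $[t,T]$ gives the second
formula in \eqref{normal}.

It follows that $\rho$ is bounded, so $|V_t|\le C\|u\|_{L^\infty}$. In the
first formula of \eqref{Vbar}, the factor $1-h(t)W(s)$ lies in $[0,1]$, and for
each fixed $s<T$ it converges uniformly in $\xi$. By dominated convergence in
$s$, the function $\Vb$ converges uniformly. Then so does $h_\xi$, and $h$ is
$C^1$ up to $t=T$.

If $Z$ were empty, then $\rho$ would be bounded away from zero. The momentum
would be bounded, and so would $\|u\|_{C^1}$, contradicting
Proposition \ref{p:local}. Finally, let $\xi_0\in Z$. The nonnegative function
$h_*$ has a minimum there, so $m_0(\xi_0)=-kh_*'(\xi_0)=0$. Solving the linear
equation for $h_*$ gives \eqref{hstar}.
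\end{proof}

\begin{remark}\label{r:order}\rm
Suppose that $\xi_0\in Z$ is a zero of $m_0$ of finite order. Since $h_*\ge0$,
formula \eqref{hstar} forces the order to be an odd number $2n-1$, with $m_0$
passing from positive to negative values. Furthermore,
\begin{equation}\label{order}
h_*(\xi)=(\alpha+o(1))(\xi-\xi_0)^{2n},\qquad
\alpha=\frac{|m_0^{(2n-1)}(\xi_0)|}{k\,(2n)!}.
\end{equation}
At an arbitrary point $\xi_0\in Z$ we still have $h_*(\xi)\le C(\xi-\xi_0)^2$.
\end{remark}

\subsection{Wave breaking and blow-up of the amplitude}

The velocity is governed by the positive density $\omega$ and its mass $J$:
$$
\omega=\frac{k\rho g}{h}=kg^{1-k/2}h^{k-1},\qquad J(t)=\int_\Sc\omega\,d\xi .
$$
By Theorem \ref{t:normal}, for $t_0\le t<T$,
\begin{equation}\label{J}
J(t)\asymp\int_\Sc\big(h_*(\xi)+T-t\big)^{k-1}d\xi .
\end{equation}
If $k\ge1$, then $J$ is bounded on $[t_0,T)$. If $k<1$, the right side of
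\eqref{J} increases with $t$, so $J$ either is bounded or tends to infinity.

\begin{lemma}\label{l:vel}
Under the assumptions of Theorem \ref{t:normal}, put
$R(t)=\int_\Sc|\Vb_t|\,d\xi$. For $t_0\le t<T$,
\begin{align}
u(t,x)&=\int_\Sc G'(x-q)\,\omega\,d\zeta+2\int_\Sc G(x-q)\,\Vb_t\,d\zeta,
\label{vel}\\
u_x(t,q(t,\xi))&=-\frac{kg}{h}(t,\xi)
+\int_\Sc(BG)\big(q(t,\xi)-q(t,\zeta)\big)\,\omega\,d\zeta+O(R).\label{slope}
\end{align}
If $J$ is bounded, then $R$ is bounded and $\Vb_t$ converges in $L^1(\Sc)$. If
$J\to\infty$, then $R=o(J)$. In both cases $(T-t)(J+R)\to0$.
\end{lemma}

\begin{proof}
By \eqref{id}, $m_0W_t=k(g/h)_\xi+2\Vb_t$. Substituting this in \eqref{u} and
integrating by parts, we get \eqref{vel}. The first term of \eqref{vel} is the
convolution of $G'$ with $(kg/h)\circ q^{-1}$, so \eqref{slope} follows from
\eqref{G}.

By \eqref{Vbar}, $\Vb_t=g\int_0^t\rho W(Bu)(s,q)\,ds$, and $\rho W=\omega/(kg)$.
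Therefore, for $t_0\le t_1\le t<T$,
$$
R(t)\le C(t_1)+C\int_{t_1}^t\|u(s)\|_{L^\infty}J(s)\,ds ,
$$
where the second constant does not depend on $t_1$. If $J$ is bounded, then by
\eqref{N} the time integral defining $\Vb_t$ converges absolutely in
$L^1(\Sc)$. This proves the first assertion. If $J\to\infty$, then
$J(s)\le CJ(t)$ for $t_0\le s\le t$, so
$$
\limsup_{t\uparrow T}\frac{R(t)}{J(t)}\le C\int_{t_1}^T\|u\|_{L^\infty}\,ds .
$$
Letting $t_1\uparrow T$ gives $R=o(J)$. The last assertion follows from
$J\le C(1+\tau^{k-1})$.
\end{proof}

\begin{theorem}\label{t:dich}
Let $T<\infty$ and let \eqref{N} hold.
\begin{enumerate}
\item[(a)] Suppose that $\lambda\le3$, or that $\lambda>3$ and
\begin{equation}\label{crit}
\int_\Sc h_*(\xi)^{-\frac{\lambda-3}{\lambda-1}}\,d\xi<\infty .
\end{equation}
Then $u$ is bounded and $u_x$ is bounded above on $[0,T)\times\Sc$. The slope
$u_x(t,q(t,\xi))$ is bounded for $\xi$ in any compact subset of
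$\Sc\setminus Z$.
\item[(b)] In every other case,
$$
\|u(t)\|_{L^1}\asymp\|u(t)\|_{L^\infty}\asymp J(t)\to\infty
\qquad\text{as }t\uparrow T,
$$
and $u_x(t,q(t,\xi))\to+\infty$ for every $\xi\notin Z$. Each sequence
$t_j\uparrow T$ has a subsequence along which $u/J\to G'*\nu$ in $L^1$. Here
$\nu$ is a probability measure on the Lebesgue null set $q_*(Z)$.
\end{enumerate}
In both cases $u_x(t,q(t,\xi))\to-\infty$ for every $\xi\in Z$.
\end{theorem}

\begin{proof}
We have $k-1=-(\lambda-3)/(\lambda-1)$. By \eqref{J} and monotone convergence,
the hypothesis of (a) says exactly that $J$ is bounded. So (a) follows from
Lemma \ref{l:vel}.

Now let $J\to\infty$. By Lemma \ref{l:vel}, $\|u\|_{L^\infty}\le CJ$. For
$\xi\notin Z$, the first term in \eqref{slope} is bounded, the second is at
least $J\min BG$, and the third is $o(J)$. Hence the slope tends to $+\infty$.

Let $\nu_t$ be the image of the measure $\omega\,d\xi/J$ under $q(t,\cdot)$.
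Then $u/J=G'*\nu_t+o(1)$ uniformly. Along a subsequence of any sequence
$t_j\uparrow T$, the measures $\nu_t$ converge weakly to a probability measure
$\nu$. Approximating $G'$ in $L^1$ by continuous functions, we see that
$G'*\nu_t\to G'*\nu$ in $L^1$.

The density $\omega$ is bounded on compact subsets of $\Sc\setminus Z$, and
$q\to q_*$ in $C^1$. So $\nu$ is carried by $q_*(Z)$, which is a null set
because $q_*'=\rho_*=0$ on $Z$. The derivative $(BG)*\nu-\nu$ of $G'*\nu$ has a
nonzero singular part, and therefore $G'*\nu\ne0$. Since the sequence was
arbitrary, $\liminf\|u\|_{L^1}/J>0$. This proves (b).

On $Z$ we have $g/h=(1+o(1))/\tau$, while the other terms in \eqref{slope} are
$o(1/\tau)$. This gives the last assertion.
\end{proof}

\subsection{The thresholds $\lambda=3$ and $\lambda=5$}

Suppose that the points of $Z$ are zeros of $m_0$ of finite order, and let
$2n-1$ be the largest of these orders. By \eqref{order}, alternative (a) holds
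if and only if $2n(1-k)<1$, that is,
\begin{equation}\label{lambdan}
\lambda<\lambda_n:=3+\frac{2}{2n-1}.
\end{equation}
Note that $\lambda_1=5$ and $\lambda_n\downarrow3$. The next lemma shows that
every $n$ occurs.

\begin{lemma}\label{l:ex}
Let $\lambda>1$ and $0<r<L/2$. Let $m_0$ be smooth, odd, negative on $(0,r)$
and zero on $[r,L/2]$. Then $T<\infty$, \eqref{N} holds, and $Z=\{0\}$.
\end{lemma}

\begin{proof}
The solution stays odd, and $m\le0$ on $[0,L/2]$. On this interval
$$
u(t,x)=\int_0^{L/2}K(x,y)\,m(t,y)\,dy,\qquad
K(x,y)=\frac{\varphi(\min(x,y))\,\varphi(L/2-\max(x,y))}{\varphi(L/2)},
$$
where $\varphi(x)=\sinh x$ if $B=1$ and $\varphi(x)=x$ if $B=\mu$. So $u\le0$
there, and $\ell(t)=q(t,r)$ decreases. For $0\le y\le\ell\le r$ we have
$K(x,y)\le\varphi(y)\le CK(\ell,y)$. Hence
$\|u\|_{L^\infty}\le C|u(t,\ell)|=-C\ell'$, and $N(t)\le Cr$ for all $t<T$.

By \eqref{var}, $\|\Vb(t)\|_{L^1}$ is bounded, whether or not $T$ is finite.
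Integrate the first equation of \eqref{hg} from $0$ and use $h(t,0)>0$. This
gives
\begin{equation}\label{low}
h(t,\pm\xi)\ge C^{-1}\int_0^\xi|m_0|\,d\zeta,\qquad 0<\xi\le L/2 .
\end{equation}
Thus $W\le C$ on $[r,L/2]$. On the other hand, Jensen's inequality and
$\int\rho\,d\xi=L$ give $\int_r^{L/2}W_t\,d\xi\ge C^{-1}$. So $T<\infty$.
Finally, $Z$ is nonempty, and $Z\subset\{0\}$ by \eqref{low}.
\end{proof}

\begin{theorem}\label{t:main}
Let $A=1-\partial_x^2$ or $A=\mu-\partial_x^2$, and let the period $L$ be
arbitrary. Let $u$ be a smooth solution of \eqref{eq} with finite life span
$T$.
\begin{enumerate}
\item[(i)] If $1<\lambda\le3$, then $u$ is bounded on $[0,T)\times\Sc$.
\item[(ii)] If $3<\lambda<5$, then $u$ is bounded whenever all zeros of $m_0$
are simple. This condition is open and dense in $C^\infty(\Sc)$. For each such
$\lambda$ there are smooth data with $T<\infty$ and $u$ bounded, and others
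with $T<\infty$ and $\|u(t)\|_{L^\infty}\to\infty$.
\item[(iii)] If $\lambda\ge5$, then $u$ is unbounded. When \eqref{N} holds, in
particular on the unit circle, alternative {\rm(b)} of Theorem \ref{t:dich}
takes place, and for $t$ near $T$,
$$
\|u(t)\|_{L^\infty}\ge C^{-1}
\begin{cases}
|\log(T-t)|,&\lambda=5,\\[2pt]
(T-t)^{-\frac{\lambda-5}{2(\lambda-1)}},&\lambda>5 .
\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and in the first assertion of (ii), the bound \eqref{N} holds by
Lemma \ref{l:apriori} or by Proposition \ref{p:long} below. Then (i) follows
from Theorem \ref{t:dich}(a), and the first assertion of (ii) is
\eqref{lambdan} with $n=1$. Having only simple zeros is an open condition. It
is dense because, by Sard's theorem, it is achieved by adding almost any
constant to $u_0$.

For the examples, apply Lemma \ref{l:ex} to a datum whose momentum vanishes to
order $2n-1$ at the origin. If $n=1$, then $u$ is bounded. If $n$ is so large
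that $\lambda_n\le\lambda$, then $\|u(t)\|_{L^\infty}\to\infty$.

For (iii) we may assume \eqref{N}, since otherwise $u$ is certainly unbounded.
By Remark \ref{r:order} and \eqref{J},
$$
J(t)\ge C^{-1}\int_0^{L/2}(z^2+\tau)^{k-1}\,dz .
$$
The integral is comparable to $|\log\tau|$ if $k=1/2$, and to $\tau^{k-1/2}$ if
$k<1/2$. Theorem \ref{t:dich}(b) finishes the proof.
\end{proof}

\section{Blow-up rate and profile}

The slope diverges at the same rate under both alternatives of
Theorem \ref{t:dich}. For $\lambda=2$ and $\lambda=3$, the rate of the minimal
slope is the one found in \cite{CE2,ELY2,FLQ}.

\begin{theorem}\label{t:rate}
Let $T<\infty$ and let \eqref{N} hold. Then, uniformly in $\xi$ as
$t\uparrow T$,
\begin{equation}\label{rate}
(T-t)\,u_x(t,q(t,\xi))=-\frac{2}{\lambda-1}\cdot
\frac{(T-t)g_*(\xi)}{h_*(\xi)+(T-t)g_*(\xi)}+o(1).
\end{equation}
In particular,
$$
\lim_{t\uparrow T}\,(T-t)\min_{x\in\Sc}u_x(t,x)=-\frac2{\lambda-1},\qquad
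\lim_{t\uparrow T}\,(T-t)\max_{x\in\Sc}u_x(t,x)=0 .
$$
\end{theorem}

\begin{proof}
Multiply \eqref{slope} by $\tau$, and use \eqref{normal} together with
$\tau(J+R)\to0$. This gives \eqref{rate}. The second fraction in \eqref{rate}
lies in $(0,1]$. It equals $1$ on $Z\ne\emptyset$ and tends to $0$ on
$\Sc\setminus Z\ne\emptyset$.
\end{proof}

We now describe the shape of the singularity. Put
$$
\gamma_n=\frac{2n(k-1)+1}{2nk+1}=\frac{6n-1-(2n-1)\lambda}{\lambda+4n-1}.
$$
This number decreases with $n$, and it is positive exactly when
$\lambda<\lambda_n$. On the unit circle the next theorem covers every
real-analytic datum with $T<\infty$. For every period it covers the generic
data of Theorem \ref{t:main}(ii), for which $n=1$.

\begin{theorem}\label{t:profile}
Let $T<\infty$, let \eqref{N} hold, and suppose that $m_0$ vanishes to finite
order at each point of $Z$. Then $Z$ consists of finitely many points $\xi_i$,
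of orders $2n_i-1$. Put $x_i=q_*(\xi_i)$ and $n=\max n_i$.
\begin{enumerate}
\item[(i)] There are constants $\ell_i>0$ such that, locally uniformly in
$y\in\R$,
$$
\tau\,u_x\Big(t,\,q(t,\xi_i)+\ell_i\,\tau^{k+\frac1{2n_i}}y\Big)
\longrightarrow-\frac{k}{1+\zeta^{2n_i}},\qquad\text{where}\quad
y=\int_0^\zeta(1+r^{2n_i})^k\,dr .
$$
\item[(ii)] If $\lambda<\lambda_n$, then $u(t)$ is bounded in
$C^{\gamma_n}(\Sc)$ and converges uniformly to a function $u_*$. There are
constants $\beta_i>0$ such that, as $x\to x_i$,
$$
u_*(x)-u_*(x_i)=-(\beta_i+o(1))\,\sgn(x-x_i)\,|x-x_i|^{\gamma_{n_i}} .
$$
\item[(iii)] If $\lambda\ge\lambda_n$, let $D(\tau)=|\log\tau|$ when
$\lambda=\lambda_n$, and let $D(\tau)=\tau^{k-1+\frac1{2n}}$ when
$\lambda>\lambda_n$. Then $\|u(t)\|_{L^\infty}\asymp D(T-t)$ as $t\uparrow T$,
and
$$
\frac{u(t,x)}{D(T-t)}\longrightarrow\sum_{i:\,n_i=n}s_i\,G'(x-x_i),\qquad s_i>0,
$$
locally uniformly away from the points $x_i$.
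\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{order}, every point of the compact set $Z$ is isolated. So $Z$ is
finite and $q_*$ is a homeomorphism. Write $z=\xi-\xi_i$ and $g_i=g_*(\xi_i)$.
By \eqref{normal} and \eqref{order},
\begin{equation}\label{hloc}
h=(1+o(1))(\alpha_iz^{2n_i}+g_i\tau),\qquad g=g_i+o(1)
\qquad\text{as }(z,\tau)\to0 .
\end{equation}

(i) Put $z=(g_i\tau/\alpha_i)^{1/(2n_i)}\zeta$. Uniformly for bounded $\zeta$,
$$
\rho=(1+o(1))\,g_i^{k/2}\tau^k(1+\zeta^{2n_i})^k .
$$
Integration gives
$q(t,\xi)-q(t,\xi_i)=\ell_i\tau^{k+1/(2n_i)}(y+o(1))$, where
$\ell_i=g_i^{k/2}(g_i/\alpha_i)^{1/(2n_i)}$. Now apply \eqref{rate}.

(ii) Here $J$ and $R$ are bounded, so $|u_x(t,q)|\le C/h$ for $t\ge t_0$, by
\eqref{slope}. Near $\xi_i$, formula \eqref{hloc} gives
$$
|q(t,\xi)-q(t,\xi_i)|\le C|z|h^k\le Ch^{k+\frac1{2n_i}} .
$$
Since $1-\gamma_{n_i}=(k+\frac1{2n_i})^{-1}$, it follows that
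$|u_x(t,x)|\le C|x-q(t,\xi_i)|^{\gamma_{n_i}-1}$ near $q(t,\xi_i)$. This proves
the uniform H\"older bound.

By dominated convergence $\omega\to\omega_*$ in $L^1$, and $\Vb_t$ converges in
$L^1$ by Lemma \ref{l:vel}. For fixed $x$, the bounded function $G'(x-q)$
converges at all labels but one. So \eqref{vel} converges for every $x$, and
the H\"older bound makes the convergence uniform.

By \eqref{slope}, $\partial_\xi[u(t,q)]=-\omega+O(\rho)$. Integrating from
$\xi_i$ and letting $t\uparrow T$, we find that, as $z\to0$,
\begin{align*}
u_*(q_*(\xi))-u_*(x_i)&=-(1+o(1))\,kg_i^{1-k/2}
\int_0^z(\alpha_ir^{2n_i})^{k-1}dr,\\
q_*(\xi)-x_i&=(1+o(1))\,g_i^{-k/2}\int_0^z(\alpha_ir^{2n_i})^{k}\,dr .
\end{align*}
Eliminating $z$ gives the stated cusp.

(iii) Fix $\delta>0$. If $n_i=n$, then
$$
kg_i^{1-k/2}\int_{-\delta}^{\delta}(\alpha_iz^{2n_i}+g_i\tau)^{k-1}dz
=(s_i+o(1))D(\tau)\qquad\text{as }\tau\to0,
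$$
where $s_i>0$ does not depend on $\delta$. If $n_i<n$, the integral is
$o(D(\tau))$. By \eqref{hloc}, the measures $\omega\,d\xi/D(\tau)$ therefore
converge weakly to $\sum_{n_i=n}s_i\delta_{\xi_i}$. The assertions follow from
\eqref{vel}, the bound $R=o(J)$ and Theorem \ref{t:dich}(b).
\end{proof}

\appendix
\section{Long periods and the real line}

Throughout this appendix $A=1-\partial_x^2$. For large $L$ the absorption in
Lemma \ref{l:apriori} fails. We replace it by a monotonicity in time when
$\lambda<3$, and by a monotonicity in the label when $\lambda>3$. The former
extends an identity used for $\lambda=2$ by McKean \cite{Mc} and Constantin
\cite{Co}.

\begin{prop}\label{p:long}
Let $L>0$ be arbitrary and let $T<\infty$. Then \eqref{N} holds if
$\lambda\le3$. It also holds if $\lambda>3$ and every zero of $m_0$ has finite
odd order.
\end{prop}

\begin{proof}[Proof for $\lambda\le3$]
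For $\lambda=3$ this is known \cite{ELY2}. The conserved quantity
$\int m\,(4-\partial_x^2)^{-1}u\,dx$ is equivalent to $\|u\|_{L^2}^2$, and the
equation $u_t+uu_x=-\frac32G'*u^2$ then bounds $u$.

Let $p=\lambda-1\in(0,2)$ and $v=u-u_x$. Then $m=v+v_x$, and
$E(t):=\int_\Sc v^2dx=\|u\|_{H^1}^2$. Define
$$
\mathcal M(t,\xi)=\int_{-\infty}^{q(t,\xi)}e^{py}m(t,y)\,dy
=\int_{-\infty}^{\xi}e^{pq}\rho^{-p}m_0\,d\zeta .
$$
Differentiating the second expression, we obtain
$$
\mathcal M_t=p\int_{-\infty}^qe^{py}mv\,dy
=\frac p2e^{pq}v(t,q)^2+p\Big(1-\frac p2\Big)\int_{-\infty}^qe^{py}v^2dy
\ge C^{-1}e^{pq}E .
$$
The periodic function $x\mapsto\int_{-\infty}^xe^{p(y-x)}m\,dy$ has mean
$\mu_0/p$. So for each $t$ there is a label $\xi\in[0,L]$ with
$\mathcal M(t,\xi)=\mu_0e^{pq(t,\xi)}/p$. Put $Y(t)=e^{pq(t,0)/2}$, and
integrate the inequality in time at this label. Since
$0\le q(s,\xi)-q(s,0)\le L$, we get
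$$
\int_0^tY^2E\,ds\le C\big(1+Y(t)^2\big).
$$
Also $|Y'|\le CYE^{1/2}$. For $t_1<t<T$ it follows that
$$
Y(t)\le Y(t_1)+C(T-t_1)^{1/2}(1+Y(t)).
$$
Choosing $t_1$ close to $T$ shows that $Y$ is bounded. The symmetry
$u(t,x)\mapsto-u(t,-x)$ shows that $1/Y$ is bounded too. Hence
$\int_0^TE\,dt<\infty$, which implies \eqref{N}.
\end{proof}

\begin{proof}[Proof for $\lambda>3$]
Now $0<k<1$. If $m_0$ had no zeros, then $\|m\|_{L^1}$ would be conserved and
$T$ would be infinite. So $m_0$ has a finite, nonzero number of zeros. They are
alternately descending (from $+$ to $-$) and ascending (from $-$ to $+$). We
take $t\in[t_0,T)$, so that $W\ge C^{-1}$. By \eqref{id},
\begin{equation}\label{Vt}
V_{t\xi}=(V-m_0W)V_t+\rho\rho_t ,
\end{equation}
and integration in time gives
\begin{equation}\label{Vxi}
V_\xi=\tfrac12(V^2+\rho^2-1)-m_0W(V-\Vb).
\end{equation}

\emph{Step 1. A differential inequality.} Let $\Phi=\int_0^tW^kV_s\,ds$. By
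\eqref{id} and \eqref{Vt}, the terms containing $m_0$ cancel in its derivative:
\begin{equation}\label{Phixi}
\Phi_\xi=\int_0^t(V-2\Vb)\Phi_s\,ds+\int_0^tW^k\rho\rho_s\,ds .
\end{equation}
Since $\rho^2=W_s^{-k}$, the last integral equals
$$
\frac12W^k\rho^2-\frac k2\int_0^t\Big(\frac{W_s}{W}\Big)^{1-k}ds
\ge-C\log(2+W).
$$
Here we used $W_s/W\le C/s$ for $s\le t_0$, and $(W_s/W)^{1-k}\le1+W_s/W$ for
$s\ge t_0$.

In the first integral of \eqref{Phixi}, fix $\xi$ and use $z=\log W$ as the
time variable. Integrals in $z$ start from $-\infty$. Put $f=V-\Vb$ and
$F=\int e^{kz}f\,dz$. Then $\Vb_z=f$, and $f=O(e^z)$ as $z\to-\infty$. Hence
$$
\Phi_z=e^{kz}(f+f_z),\qquad \Phi=e^{kz}f+(1-k)F .
$$
Since $V-2\Vb=f-\Vb$, integration by parts gives
\begin{align*}
\int(V-2\Vb)\Phi_z\,dz&=-\Vb\Phi+\int f\,(\Phi_z+\Phi)\,dz\\
&=-\Vb\Phi+\frac12e^{kz}f^2+\Big(2-\frac k2\Big)\int e^{kz}f^2dz
+(1-k)\int fF\,dz .
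\end{align*}
The last integral equals $\frac12e^{-kz}F^2+\frac k2\int e^{-kz}F^2dz\ge0$. Set
$\mathcal E=e^{kz}f^2+\int e^{kz}f^2dz$. We have shown that
\begin{equation}\label{mono}
\Phi_\xi+\Vb\Phi\ge\tfrac12\mathcal E-C\log(2+W).
\end{equation}
The Cauchy-Schwarz inequality also gives
\begin{equation}\label{CS}
\Phi^2\le CW^k\mathcal E,\qquad
\int_{t_0}^t|\Vb_s|\,ds=\int_{\log W(t_0)}^{\log W(t)}|f|\,dz\le C\mathcal E^{1/2}.
\end{equation}

\emph{Step 2. Descending zeros.} Place such a zero at $\xi=0$. Choose $r>0$ so
that $m_0>0$ on $[-3r,0)$ and $m_0<0$ on $(0,3r]$.

The Lipschitz function $V^+(\xi)=\max_{0\le s\le t}V(s,\xi)$ satisfies
$(V^+)'\ge\frac12((V^+)^2-1)$ almost everywhere on $[0,3r]$. This follows from
\eqref{Vxi}, because $V\ge\Vb$ at a maximizing time. Comparison with the
Riccati equation gives $V^+\le\coth(r/2)$ on $[0,2r]$. The same argument for
the minimum gives $V\ge-\coth(r/2)$ on $[-2r,0]$. These bounds pass to $\Vb$,
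so
$$
\Lambda(t,\xi):=\exp\int_0^\xi\Vb\,d\zeta\le C\qquad\text{for }|\xi|\le2r .
$$

Put $H=h\Lambda^{-2/k}$. By \eqref{hg}, $kH_\xi=-m_0\Lambda^{-2/k}$. Thus $H$
increases away from the origin, and $H\ge C^{-1}M$ on $[-2r,2r]$, where
$M(\xi)=|\int_0^\xi m_0|$. This has two consequences. First,
$W=\Lambda^{-2/k}/H$ gives
$$
\Lambda\log(2+W)\le C(1+|\log M|),
$$
and the right side is integrable because the zero has finite order. Second,
$|m_0|W=k|H_\xi|/H$ and $\Lambda=(h/H)^{k/2}\le CH^{-k/2}$. Since $W^k\le CW$,
we get
$$
\int_{r\le|\xi|\le2r}\Lambda W^k\,d\xi
\le C\int_{r\le|\xi|\le2r}|H_\xi|H^{-1-k/2}\,d\xi\le C .
$$

Let $\chi\in C_c^\infty(-2r,2r)$ equal $1$ on $[-r,r]$. Multiply \eqref{mono}
by $\chi^2\Lambda$ and integrate. The left side becomes
$\int\chi^2(\Lambda\Phi)_\xi\,d\xi$, so by \eqref{CS},
$$
\frac12\int\chi^2\Lambda\mathcal E\,d\xi\le C-2\int\chi\chi'\Lambda\Phi\,d\xi
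\le C+\frac14\int\chi^2\Lambda\mathcal E\,d\xi+C\int\chi'^2\Lambda W^k\,d\xi .
$$
Hence $\int_{-r}^r\Lambda\mathcal E\,d\xi\le C$. By \eqref{CS},
$|\Vb|\le C(1+\mathcal E^{1/2})$, so $\Lambda^{1/2}$ is bounded in $H^1(-r,r)$.
As $\Lambda(t,0)=1$, there is a $\delta\in(0,r)$, independent of $t$, such that
$\Lambda\ge1/4$ on $[-\delta,\delta]$. We conclude that
\begin{equation}\label{down}
\int_{t_0}^T\!\int_{-\delta}^{\delta}|\Vb_t|\,d\xi\,dt<\infty,\qquad
W\le\frac{C}{M(\xi)}\quad\text{for }0<|\xi|\le\delta .
\end{equation}
We use one small $\delta$ for all descending zeros.

\emph{Step 3. The intervals between them.} Let $\xi_1<\xi_2$ be consecutive
descending zeros on $\R$, and let $I=[\xi_1+\delta,\xi_2-\delta]$. Put
$\sigma=V-m_0W$. From \eqref{Vxi} and \eqref{Wxi},
$$
\sigma_\xi=\tfrac12(\sigma^2+\rho^2-1)-(m_0W)_\xi-\tfrac k2m_0W_\xi .
$$
Multiply by $\psi^2$, where $\psi\in C_c^\infty(\xi_1,\xi_2)$, and integrate by
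parts. Since $-2\psi\psi'\sigma-\frac12\psi^2\sigma^2\le2\psi'^2$, we obtain
$$
\frac k2\int W\big(m_0'\psi^2+\lambda m_0(\psi^2)'\big)\,d\xi
\le\int\Big(2\psi'^2+\frac12\psi^2\Big)d\xi .
$$
Choose $\psi$ supported in $[\xi_1+\delta/2,\xi_2-\delta/2]$, with
$\psi^2=\exp(\kappa\int_{\xi_1}^\xi m_0)$ on $I$. On $I$ the bracket equals
$\psi^2(m_0'+\lambda\kappa m_0^2)$. The only zero of $m_0$ in $I$ is ascending
and of finite order, so $m_0'\ge|m_0|$ near it. For large $\kappa$, the bracket
is therefore at least $\psi^2|m_0|$ on all of $I$. On the rest of the support
of $\psi$, the function $W$ is bounded by \eqref{down}. Hence
\begin{equation}\label{up}
\int_I|m_0|W\,d\xi\le C .
\end{equation}

\emph{Step 4. Conclusion.} Let $0\le\eta\le1$ be smooth, equal to $1$ near the
descending zeros, and supported within distance $\delta$ of them. In \eqref{u}
write
$$
m_0W_t=(1-\eta)m_0W_t+\eta\big(2\Vb_t+k(W_t/W)_\xi\big),
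$$
and integrate the last term by parts. This gives
$$
\|u\|_{L^\infty}\le C\int_\Sc\Big((1-\eta)|m_0|W_t+\eta|\Vb_t|
+(|\eta'|+\rho)\frac{W_t}{W}\Big)d\xi .
$$
The right side is integrable on $[t_0,T)$ by \eqref{down}, \eqref{up} and
Lemma \ref{l:clock}.
\end{proof}

On the line we take $u_0\in H^\infty(\R)$ and $G=\frac12e^{-|x|}$.
Proposition \ref{p:local} remains valid \cite{EY}.

\begin{prop}\label{p:line}
Consider the $b$-family on $\R$. If $T<\infty$ and \eqref{N} holds, then $Z$ is
compact and Theorems \ref{t:normal}, \ref{t:dich}, \ref{t:rate} and
\ref{t:profile} remain true. Here convergence is understood locally, and
integrals and $L^1$ norms are taken over a large compact interval. In
particular, for $\lambda\ge5$ every solution with $T<\infty$ is unbounded. For
every $\lambda>3$ there are data with $T<\infty$ and
$\|u(t)\|_{L^\infty}\to\infty$.
\end{prop}

\begin{proof}
Let $I$ be any interval of labels of length $2N(T)+1$. The length of $q(t,I)$
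stays between $1$ and $4N(T)+1$, so $\int_I|V|\,d\xi\le C$. As long as
$|m_0|W\le1$ on $I$, the first identity in \eqref{id} makes $\rho$ comparable
to its mean over $I$. Then $\rho\ge C^{-1}$ and $W\le C$ on $I$, with constants
independent of $I$. Since $m_0\to0$ at infinity, a continuity argument gives
these two bounds up to time $T$ for all large $|\xi|$.

Choose a compact interval $I_0$, of length at least $2N(T)+1$, whose interior
contains all the remaining labels. We repeat the proofs with $I_0$ in place of
$\Sc$. Two changes are needed.

First, $\int_{I_0}\rho\,d\xi$ is no longer constant. It converges to a positive
limit, which is all that the proof of Theorem \ref{t:normal} uses.

Second, \eqref{vel} and \eqref{slope} acquire extra terms. They come from the
momentum outside $q(t,I_0)$ and from the ends of $I_0$ in the integration by
parts. These terms are bounded, since $m$ and $g/h=W_t/W$ are bounded there for
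$t\ge t_0$. The extra terms in \eqref{vel} also converge as $t\uparrow T$,
because Theorem \ref{t:normal} applies on every larger interval. Outside
$q(t,I_0)$, both $u$ and $u_x$ are $O(1+J+R)$. The remaining arguments are
unchanged.

A bounded solution with $T<\infty$ satisfies \eqref{N}, so the proof of
Theorem \ref{t:main}(iii) excludes it when $\lambda\ge5$. Finally, the proof of
Lemma \ref{l:ex} works on the line with
$K(x,y)=e^{-\max(x,y)}\sinh\min(x,y)$, the labels being restricted to a compact
interval $[0,r']$ with $r'>r$ arbitrary. Taking $n$ with $\lambda_n\le\lambda$
gives the last assertion.
\end{proof}

\end{document}
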